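\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cS}{\mathcal S}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oZ}{\overline{\mathcal Z}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\IZ}{\mathbb I^{\mathrm Z}}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
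\newcommand{\sw}{\mathsf w}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\GRT}{\mathrm{GRT}_1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Lie}{Lie}
\begin{document}
\title{A direct proof of Seki's theorem on the refined Kaneko--Zagier conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Seki proved that Zhao indices generate finite multiple zeta values modulo every prime power, and deduced the refined Kaneko--Zagier conjecture and Rosen's lifting conjecture from linear independence conjectures. His proof depends on a basis theorem for the confluence relations and on three substantial theorems about Deligne's $p$-adic associator. We give a proof that assumes none of these. Two short computations modulo $2$ give the basis, and one lemma on rational differential forms replaces the $p$-adic theory.
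\end{abstract}
\maketitle

\section{Introduction}

\subsection{Finite and symmetric multiple zeta values}
Our notation is that of \cite{SekiRefined}. An \emph{index} $\bk=(k_1,\dots,k_r)$ consists of $r\ge0$ positive integers. Its weight is $|\bk|=\sum k_i$ and its depth is $\dep(\bk)=r$. A left arrow denotes reversal, both for indices and for words. Put
\[
\zeta_{<N}(\bk)\coloneqq\sum_{0<n_1<\dots<n_r<N}n_1^{-k_1}\cdots n_r^{-k_r}.
\]
The finite limits as $N\to\infty$ are the multiple zeta values $\zeta(\bk)$, and $\zeta^{\mathrm{sh}}$ denotes their shuffle regularization. Those of weight $k$ span a $\QQ$-vector space $\cZ_k$. We write $\cZ=\sum_k\cZ_k$, $\oZ=\cZ/\zeta(2)\cZ$ and $\oZ_k=\cZ_k/\zeta(2)\cZ_{k-2}$, with $\cZ_k=0$ for $k<0$.

On the finite side, let
\[
\cA_n\coloneqq\prod_p\ZZ/p^n\ZZ\Big/\bigoplus_p\ZZ/p^n\ZZ,\qquad \cA\coloneqq\cA_1,\qquad\hA\coloneqq\varprojlim\cA_n ,
\]
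where $p$ runs over the primes. The sequences $(p)_p$ and $(\zeta_{<p}(\bk))_p$ define elements $\bp$ and $\zeta_{\hA}(\bk)$ of $\hA$. Their images $\bp$ and $\zeta_{\cA_n}(\bk)$ generate a $\QQ$-subalgebra $\cZ_{\cA_n}$ of $\cA_n$. Let $\cZ_{\hA}\subset\hA$ consist of the series $\sum_{j\ge0}\bp^jf_j$ in which each $f_j$ is a finite $\QQ$-linear combination of the $\zeta_{\hA}(\bk)$. It carries the subspace topology.

On the symmetric side, $\zeta_{\hS}(\bk)\in\oZ[[t]]$ is the class of
\begin{equation}\label{eq:sym}
\sum_{i=0}^r\zeta^{\mathrm{sh}}(k_1,\dots,k_i)\sum_{l_{i+1},\dots,l_r\ge0}\zeta^{\mathrm{sh}}(k_r+l_r,\dots,k_{i+1}+l_{i+1})\prod_{j>i}(-1)^{k_j}\binom{k_j+l_j-1}{l_j}t^{l_j}.
\end{equation}
Its reduction modulo $t^n$ is $\zeta_{\cS_n}(\bk)$, and $\zeta_{\cS}=\zeta_{\cS_1}$.

Let $x,y$ be noncommuting letters, put $\sw(\bk)=yx^{k_1-1}\cdots yx^{k_r-1}$, and let $\cH^1_k$ be spanned over $\QQ$ by the $\sw(\bk)$ with $|\bk|=k$. Both $\bp$ and $t$ have weight $-1$. For $k\in\ZZ$, set
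\[
\cH_k^{(n)}\coloneqq\bigoplus_{j=0}^{n-1}t^j\cH^1_{k+j},\qquad \cZ_{\cS_n,k}\coloneqq\bigoplus_{j=0}^{n-1}t^j\oZ_{k+j}.
\]
The linear maps $Z_{\cA_n,k}$ and $Z_{\cS_n,k}$ on $\cH_k^{(n)}$ send $t^j\sw(\bk)$ to $\bp^j\zeta_{\cA_n}(\bk)\in\cA_n$ and to $t^j\zeta_{\cS_n}(\bk)\in\cZ_{\cS_n,k}$. In the second case each coefficient of \eqref{eq:sym} is read in the quotient of its own weight. The image of $Z_{\cA_n,k}$ is denoted by $\cZ_{\cA_n,k}$.

\subsection{The refined Kaneko--Zagier conjecture}
The set $\IZ$ of \emph{Zhao indices} consists of the empty index and the indices $(k_1,\dots,k_r,2,1)$ with $r\ge0$ and all $k_i\in\{2,3\}$. Its weight $k$ part $\IZ_k$ has $d_{k-3}$ elements, where $\sum_{k\ge0}d_kT^k=(1-T^2-T^3)^{-1}$, $d_{-1}=d_{-2}=0$ and $d_{-3}=1$. The conditional statements below involve four standard conjectures.
\begin{description}
\item[(Dim $\RR$)] $\dim\cZ_k\ge d_k$ for $k\ge0$.
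\item[(Dim $\cA$)] $\dim\cZ_{\cA,k}\ge d_{k-3}$ for $k\ge3$.
\item[(DirSum $\RR$)] The sum $\sum_k\cZ_k$ is direct.
\item[(DirSum $\cA$)] The sum $\sum_k\cZ_{\cA,k}$ is direct.
\end{description}

\begin{theorem}[Seki {\cite[Theorem~1.5]{SekiRefined}}]\label{thm:main}
Let $n,k\ge1$.
\begin{enumerate}
\item[(i)] The elements $\bp^j\zeta_{\cA_n}(\bl)$ with $0\le j<n$ and $\bl\in\IZ_{k+j}$ span $\cZ_{\cA_n,k}$. Each element of $\cZ_{\hA}$ has the form $\sum_{j\ge0}\bp^j\sum_{\bl\in\IZ}a_{j,\bl}\zeta_{\hA}(\bl)$ with rational $a_{j,\bl}$ and finite inner sums.
\item[(ii)] The elements $t^j\zeta_{\cS_n}(\bl)$ with $0\le j<n$ and $\bl\in\IZ_{k+j}$ span $\cZ_{\cS_n,k}$. Each element of $\oZ[[t]]$ has the form $\sum_{j\ge0}t^j\sum_{\bl\in\IZ}a_{j,\bl}\zeta_{\hS}(\bl)$ with rational $a_{j,\bl}$ and finite inner sums.
\item[(iii)] From $k$ and $n$, a deterministic algorithm computes a basis of a subspace
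\[
\cR_k^{(n)}\subset\ker Z_{\cA_n,k}\cap\ker Z_{\cS_n,k}\quad\text{of dimension}\quad 2^{k-1}(2^n-1)-\sum_{j=0}^{n-1}d_{k+j-3}.
\]
The reduction of $\cR_k^{(n+1)}$ modulo $t^n$ is $\cR_k^{(n)}$, and $\cR_k^{(1)}$ is the space $\cR_k$ of \cite{SekiZhao}.
\item[(iv)] Under the four conjectures, $\cZ_{\cA_n}=\bigoplus_{k\in\ZZ}\cZ_{\cA_n,k}$ and $\oZ[t]/(t^n)=\bigoplus_{k\in\ZZ}\cZ_{\cS_n,k}$ are graded $\QQ$-algebras, and $\bp\mapsto t$, $\zeta_{\cA_n}(\bk)\mapsto\zeta_{\cS_n}(\bk)$ defines a graded isomorphism between them. These isomorphisms commute with reduction. Their limit is an isomorphism of topological $\QQ$-algebras $\cZ_{\hA}\simeq\oZ[[t]]$ with $\bp\mapsto t$ and $\zeta_{\hA}(\bk)\mapsto\zeta_{\hS}(\bk)$.
\item[(v)] Under \textup{(Dim $\cA$)}, each homogeneous $\QQ$-linear relation in $\cZ_{\cA_n}$ is the truncation of a $\bp$-adic relation of the same weight in $\cZ_{\hA}$. A deterministic algorithm computes such a lift to any given order.
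\end{enumerate}
\end{theorem}
The last assertion of (iv) is the refined Kaneko--Zagier conjecture as formulated in \cite[Conjecture~4.3]{OSY}. The first assertion of (v) is Rosen's lifting conjecture \cite[Conjecture~A]{Rosen}.

Seki evaluates one formal ring both in $\oZ$ and in $\hA$, as in the motivic approach of Akagi--Hirose--Yasuda and Rosen. The difficulty lies in two inputs. The first is the basis theorem \cite[Theorem~F]{SekiZhao}, which in turn uses Hirose's theorem \cite{Hirose} on confluence relations. The second is the evaluation in $\hA$, which uses \"Unver's pentagon equation \cite{Unver}, Chatzistamatiou's integrality theorem \cite{Chat} and Jarossay's formula for harmonic sums \cite{Jarossay}.

We keep this outline, take the coordinate ring of Drinfeld's group $\GRT$ as the formal ring, and prove both inputs directly. The savings are as follows.
\begin{itemize}
\item We solve the Frobenius equation over $\hA$, so that modulo $\bp^n$ only rational functions occur. Only the Frobenius lift $s\mapsto s^p$ is used. It gives a six-term relation, and a sign argument in $\mathfrak S_5$ turns this into the pentagon.
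\item About half of the letters of a Zhao word, or more, are $x$. So an easy estimate in the number of $x$'s replaces the integrality theorem.
\item The independence of the Zhao elements reduces to two operators on $\FF_2\langle\su,\sv\rangle$, and then follows from the Poincar\'e--Birkhoff--Witt (PBW) theorem.
\end{itemize}
Besides standard facts on free Lie algebras, we quote Drinfeld's results on associators, Zagier's formula for $\zeta(2,\dots,2,3,2,\dots,2)$ and Arnold's theorem on logarithmic forms. Confluence relations appear only when we match $\cR_k^{(1)}$ with $\cR_k$, which is defined through them.

Several ideas are borrowed. The bound of Section~\ref{ss:upper} is due to OpenAI \cite{OpenAI}; other proofs are in \cite{Willwacher,Hirose,Simplified}. The condensed proof given here combines reduction modulo $2$ to the Lie algebra on $C$ and $[B,C]$, as in \cite{OpenAI,Willwacher}, with Hirose's use of duality and of the number of odd entries (see also \cite{SekiExpo}). The $2$-adic use of Zagier's formula is Brown's \cite{Brown}. Seki \cite{SekiZhao} adapted it to Zhao indices, and our normalization and the powers $2^{\iota}$ in Section~\ref{ss:lower} already occur in his paper. The Frobenius equation is Deligne's \cite{Deligne}, and Theorem~\ref{thm:finite} is a form of Jarossay's formula over $\hA$.

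\section{Preliminaries}

\subsection{Drinfeld's group}\label{ss:grt}
Let $\ft$ be the graded Lie algebra over $\QQ$ with generators $x_{ij}=x_{ji}$, for distinct $i,j\in\{1,\dots,5\}$, and relations $\sum_{j\ne i}x_{ij}=0$ and $[x_{ij},x_{kl}]=0$ for distinct $i,j,k,l$. We have $x_{ij}+x_{jk}+x_{ki}=x_{lm}$ when $\{i,j,k,l,m\}=\{1,\dots,5\}$. It is standard that $\ft$ is the semidirect product $\Lie(x_{12},x_{23},x_{24})\rtimes\Lie(x_{45},x_{34})$ of two free Lie algebras.

We write $[w]F$ for the coefficient of a word $w$ in a series $F$. Let $\Phi(x,y)$ be a group-like series without linear terms over a commutative $\QQ$-algebra. Its value is unchanged if we add to one argument an element commuting with both. Put $\br{ijk}=\Phi(x_{ij},x_{jk})$. The scheme $\GRT$ is defined by
\begin{gather}
\Phi(y,x)\Phi(x,y)=1,\qquad \Phi(-x-y,x)\Phi(y,-x-y)\Phi(x,y)=1,\label{eq:23}\\
\br{123}\br{345}\br{512}\br{234}\br{451}=1.\label{eq:5}
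\end{gather}
Let $\cO=\bigoplus_{k\ge0}\cO_k$ be its coordinate ring, in which $[w]\Phi$ has weight equal to the length of $w$. We use three facts from \cite[\S\S2, 5]{Drinfeld}. See also \cite{BarNatan}, and \cite{Furusho10} for the form \eqref{eq:5} of the pentagon.
\begin{enumerate}
\item[(D1)] $\GRT$ is a prounipotent group scheme under $\Phi\circ\Psi=\Phi\cdot\Psi(x,\Phi^{-1}y\Phi)$. The degree $k$ part $\fg_k$ of its Lie algebra consists of the Lie polynomials satisfying the linearized equations, and is zero for $k<3$. Thus $\cO\simeq\operatorname{Sym}(\bigoplus_k\fg_k^\vee)$. Let $D_\psi$ be the derivation $x\mapsto0$, $y\mapsto[y,\psi]$. The exponential of $\psi$ acts by $\circ$ as $\exp(s_\psi)$, where $s_\psi F=\psi F+D_\psi F$, and its substitution $y\mapsto\Phi^{-1}y\Phi$ is $\exp(D_\psi)$.
\item[(D2)] Every point of $\GRT$ satisfies $x+\Phi^{-1}y\Phi=\Phi(x,-x-y)^{-1}(x+y)\Phi(x,-x-y)$.
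\item[(D3)] The group-like series $\Phi_{\KZ}$ without linear terms with $[\overleftarrow{\sw(\bk)}]\Phi_{\KZ}=(-1)^{\dep(\bk)}\zeta^{\mathrm{sh}}(\bk)$ satisfies \eqref{eq:23} and \eqref{eq:5}, once the factors $e^{\pi ix},e^{-\pi i(x+y)},e^{\pi iy}$ are inserted in the three-term equation. Moreover, $\Phi_{\KZ}=\Psi\circ\Phi_{\KZ}(-x,-y)$ for some $\Psi\in\GRT(\RR)$.
\end{enumerate}
Taking real parts in (D3), we see that the degree $k$ part of the three-term equation holds for $\Phi_{\KZ}$ modulo $\pi^2\cZ_{k-2}$. Hence evaluation at $\Phi_{\KZ}$ is a surjection of graded algebras
\[
\ev_{\RR}\colon\cO\twoheadrightarrow\bigoplus_k\oZ_k .
\]

\subsection{Formal symmetric multiple zeta values}
Define $\xi_j(\bk)\in\cO_{|\bk|+j}$ and $\xi(\bk)\in\widehat\cO\coloneqq\prod_k\cO_k$ by
\[
\xi_j(\bk)\coloneqq(-1)^{\dep(\bk)}[x^jy\overleftarrow{\sw(\bk)}]\,\Phi^{-1}y\Phi,\qquad \xi(\bk)\coloneqq\sum_{j\ge0}\xi_j(\bk).
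\]
As $\Phi^{-1}y\Phi$ is a Lie series, we also have $\xi_0(\bk)=\pm[\sw(\bk)y]\Phi^{-1}y\Phi$. Expand $\xi_j(\bk)$ according to the position of the middle $y$. The antipode formula $[w]\Phi^{-1}=(-1)^{|w|}[\overleftarrow w]\Phi$ and the regularization formula
\[
[\overleftarrow{\sw(\bk)}x^j]\Phi=(-1)^j\sum_{l_1+\dots+l_r=j}\ \prod_i\binom{k_i+l_i-1}{l_i}\,[\overleftarrow{\sw(k_1+l_1,\dots,k_r+l_r)}]\Phi
\]
then give exactly the terms of \eqref{eq:sym}. This is the known expression
\begin{equation}\label{eq:real}
\zeta_{\hS}(\bk)=\sum_{j\ge0}\ev_{\RR}(\xi_j(\bk))\,t^j .
\end{equation}
The next two sections prove the following theorems.

\begin{theorem}\label{thm:basis}
The elements $\xi_0(\bl)$ with $\bl\in\IZ_k$ form a basis of $\cO_k$.
\end{theorem}

\begin{theorem}\label{thm:finite}
There is a continuous $\QQ$-algebra homomorphism $\ev_{\cA}\colon\widehat\cO\to\hA$ with $\ev_{\cA}(\xi(\bk))=\bp^{|\bk|}\zeta_{\hA}(\bk)$ for every index $\bk$.
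\end{theorem}

\section{The Zhao basis}

\subsection{The upper bound}\label{ss:upper}
\begin{proposition}\label{prop:upper}
We have $\dim\cO_k\le d_{k-3}$.
\end{proposition}
\begin{proof}
Let $k\ge3$. The elements of $\fg_k$ in the free Lie ring over $\ZZ$ reduce modulo $2$ to a space $\bar\fg_k$ of the same dimension. Take $0\ne\psi\in\bar\fg_k$. It is a Lie polynomial in the $\ad_x^jy$, and $\ad_x^2=\ad_{x^2}$ over $\FF_2$. Hence
\[
\psi=f(x^2,y,[x,y])
\]
for a Lie polynomial $f(A,B,C)$. It is unique, because the leading words $xx,y,xy$ generate a free monoid. Let $r$ be the least $B$-degree occurring in $f$, and let $f_0(B,C)$ be the part of $f(0,B,C)$ of $B$-degree $r$.

\emph{Step 1: $f_0\ne0$.} Put $(x,y,z,a,b)=(x_{12},x_{23},x_{24},x_{45},x_{34})$, so that $x_{51}=y+z+b$. For elements of $\fg_k$, the linearized pentagon reads
\begin{equation}\label{eq:lin5}
\psi(a,b+z)-\psi(a,b)=\psi(x,y+z)-\psi(x,y)-\psi(y,-y-z).
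\end{equation}
The algebra $\ft$ acts on $\QQ\langle x,y,z\rangle$. The letters $x,y,z$ act by left multiplication, and $a,b$ act by the derivations
\[
a\colon(x,y,z)\mapsto(0,0,[x+y,z]),\qquad b\colon(x,y,z)\mapsto(0,[y,z],[z,y]).
\]
We apply \eqref{eq:lin5} to $1$ and reduce modulo $2$.

Over $\FF_2$, the derivations $a,b$ preserve the free subalgebra on $x^2,y,z,Y=[x,y],Z=[x,z]$, and also its ideal generated by $x^2$ and $y$. On the quotient $\FF_2\langle z,Y,Z\rangle$ they act by
\[
a\colon(z,Y,Z)\mapsto(Z,0,[Y,z]),\qquad b\colon(z,Y,Z)\mapsto(0,[Y,z],[Y,z]).
\]
It follows that $a^2=\ad_Y$ and $[a,b]\colon(z,Y,Z)\mapsto([Y,z],\,[Y,Z],\,[Y,Z]+[[Y,z],z])$. In this quotient \eqref{eq:lin5} becomes
\begin{equation}\label{eq:mod2}
f(\ad_Y,\ b+z,\ [a,b]+Z)\cdot1=f(0,z,Y+Z).
\end{equation}

For $g\in\{z,Z\}$, let $L_g$ be left multiplication by $g$ plus the derivation $(z,Y,Z)\mapsto(0,[Y,g],0)$. Grade by the degrees in $z$ and in $Y$. Then $\ad_Y,L_z,L_Z$ have bidegrees $(0,1),(1,0),(0,0)$. The operator $b+z-L_z$ has bidegree $(1,1)$, and $[a,b]+Z-L_Z$ has terms of bidegrees $(0,1)$ and $(2,1)$. Among the terms of $f$ of $B$-degree $r$, let $f_1$ collect those of least $A$-degree, say $j$. The part of bidegree $(r,j)$ on the left of \eqref{eq:mod2} is then $f_1(\ad_Y,L_z,L_Z)\cdot1$. The part of $z$-degree $r$ on the right is $f_0(z,Y+Z)$. So it suffices to show that $f_1(\ad_Y,L_z,L_Z)\cdot1\neq0$.

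Monomials ending in $A$ kill $1$. Some monomial of $f_1$ does not end in $A$, because the least word of a nonzero Lie polynomial, for $A<B<C$, is a Lyndon word. Now discard the words beginning with $Y$; their span is stable under the three operators. Then $\ad_Y$ appends $Y$, and $L_g$ sends $w_0Y\cdots Yw_i$, where the segments $w_0,\dots,w_i$ are words in $z,Z$, to $w_0Y\cdots Ygw_i$ plus words in which $g$ is inserted in an earlier segment.

Consequently a monomial $m_jA\cdots Am_1Am_0$, with $m_i$ words in $B,C$ and $m_0$ nonempty, sends $1$ to
\[
m_0(z,Z)\,Y\,m_1(z,Z)\,Y\cdots Y\,m_j(z,Z)
\]
plus words whose sequence of segment lengths is lexicographically larger. These images are linearly independent, which proves Step 1.

\emph{Step 2: $f_0$ is a Lie polynomial in $C$ and $[B,C]$.} Write $k=r+2q$. By \eqref{eq:23}, we also have $\psi=f(y^2,x,[x,y])$. So, modulo words containing $yy$, the part of $\psi$ of $y$-degree $q$ is $f_0(x,[x,y])$.

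Consider a word $w$ of $\psi$ of $y$-degree $q$ such that $yw$ does not contain $yy$. Then
\[
w=x^{k_1-1}y\cdots x^{k_q-1}yx^e,\qquad k_i\ge2,\qquad e+\sum_i(k_i-2)=r .
\]
This word arises in $f(x^2,y,[x,y])$ from a monomial with at least $r$ letters $B$. Cutting after each $B$ produces at least $r$ pieces of odd length that end in $y$. Hence at least $r$ of the $k_i$ are odd, which forces $e=0$ and all $k_i\in\{2,3\}$. Thus, for some polynomial $h$ and modulo words containing $yy$,
\[
yf_0(x,[x,y])\equiv y\,h(xy,x^2y)\equiv y\,h([x,y],[x,[x,y]]).
\]
The map $g(B,C)\mapsto y\,g(x,[x,y])$ is injective modulo such words, since the leading words $y\,m(x,xy)$ of the monomials $m$ are distinct and avoid $yy$. Therefore $f_0=h(C,[B,C])$. Since $f_0$ is a Lie polynomial, PBW shows that it lies in the Lie algebra $\mathfrak l$ generated by $C$ and $[B,C]$.

Filtering $\bar\fg_k$ by $r$, we obtain $\dim\fg_k\le\dim\mathfrak l_k$, where $B,C$ have weights $1,2$. In weights at least $3$, the algebra $\mathfrak l$ is generated by the $\ad_C^mB$ with $m\ge1$, of weights $3,5,7,\dots$. By (D1) and PBW, $\sum_k\dim\cO_k\,T^k$ is bounded coefficientwise by $(1-T^3-T^5-\cdots)^{-1}=\sum_kd_{k-3}T^k$.
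\end{proof}

\subsection{Linear independence}\label{ss:lower}
Put $\su=xy$ and $\sv=x^2y$. The words $\sw(\bl)y$ for nonempty $\bl\in\IZ$ are exactly the words $ywy$ in which $w$ is a word in $\su,\sv$ ending in $\su$.

The \emph{level} of a word $w$ in $x,y$ is the number of pairs of equal adjacent letters in the padded word $xwx$. The derivation $D_\psi$ inserts $\psi$ at each place $y|x$ of the padded word, and $-\psi$ at each place $x|y$. So it never lowers the level, and it raises the level by an odd amount if $\psi$ has odd degree.

Let $\sigma\in\fg_{2l+1}\otimes\RR$. It is invariant under reversal, being a Lie polynomial of odd degree, and it changes sign under $x\leftrightarrow y$. Let $S$ be its part on the words $\su^i\sv\su^j$, and let $\bar S$ be obtained by exchanging $i$ and $j$. Put $\alpha=[\su^lx]\sigma$ and $\gamma=[\su^ly]\sigma-[y\su^l]\sigma$. The shuffle relation for $x$ and $\su^l$, and the two symmetries, give
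\begin{equation}\label{eq:alpha}
\alpha=-2\sum_{i+j=l-1}[\su^i\sv\su^j]S,\qquad\gamma=\alpha-[\sv\su^{l-1}]S .
\end{equation}
Let $\delta$ be the derivation of $\RR\langle\su,\sv\rangle$ with
\[
\delta\su=S\su-\su\bar S+\alpha[\su^l,\sv],\qquad\delta\sv=S\sv-\sv\bar S .
\]

\begin{lemma}\label{lem:insert}
For a polynomial in $x,y$, write its part on the words $yw$ and $ywy$, with $w$ a word in $\su,\sv$, as $yH+yKy$. The part of $D_\sigma$ that raises the level by exactly one acts by
\[
(H,K)\longmapsto(\delta H-\bar SH+HS,\ \ \delta K-\bar SK+\gamma H\su^l).
\]
\end{lemma}
\begin{proof}
These words are the ones that begin and end with $y$, contain no $xxx$, and contain no $yy$ except possibly at the end. Undoing an insertion preserves these properties, so no other word contributes. We list the insertions that create one equal pair and stay in this set.

A new $xx$ arises at a place $y|x$ by inserting $S$, or, in front of $\su$, by inserting $\alpha\su^lx$. The final place can be used only for $yH$, and gives $HS$. The reversed insertions at the places $x|y$ replace $\su$ by $-\su\bar S-\alpha\sv\su^l$, replace $\sv$ by $-\sv\bar S$, and replace the initial $y$ by $-y\bar S$.

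A new final $yy$ arises from $yH$ by inserting $\su^ly$ at the last place $y|x$, or $y\su^l$ at the last place $x|y$. Together these give $\gamma H\su^l$.
\end{proof}

For $l\ge1$, put
\[
P_l=\sum_{i+j=l-1}\binom{2l}{2j+2}\su^i\sv\su^j,\qquad Q_l=(1-4^{-l})\sum_{i+j=l-1}\binom{2l}{2i+1}\su^i\sv\su^j,
\]
and let $h_m=[\su^m]\Phi_{\KZ}=(-1)^m\zeta(\{2\}^m)$. Zagier's formula \cite[Theorem~1]{Zagier} states that the part of $\Phi_{\KZ}$ on the words $\su^i\sv\su^j$ is
\begin{equation}\label{eq:zagier}
2\sum_{l\ge1,\,m\ge0}\zeta(2l+1)\,h_m\,(\su^mP_l-Q_l\su^m).
\end{equation}

\begin{lemma}\label{lem:sigma}
For each $l\ge1$ there is $\sigma\in\fg_{2l+1}\otimes\RR$ with $S=P_l-Q_l$ and $\alpha=1$.
\end{lemma}
\begin{proof}
By (D1) and (D3), $\Phi_{\KZ}=\exp(s_\psi)\Phi_{\KZ}(-x,-y)$ with $\psi\in\prod_k\fg_k\otimes\RR$. The operator $s_\psi$ acts on a word $w$ by the same insertions, made in $ywx$. So in this proof we count levels in $ywx$.

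An insertion preserves the level only if the inserted word is some $\su^m$ or its reverse. All $[\su^m]\psi$ vanish, since a least counterexample $m$ would give $h_m=h_m+[\su^m]\psi$. Hence $s_\psi$ raises the level. Let $S_l,\delta_l$ belong to the component of $\psi$ of degree $2l+1$. In level one, the list of insertions above shows that twice \eqref{eq:zagier} equals
\[
\sum_{l\ge1,\,m\ge0}h_m\bigl(\delta_l(\su^m)+\su^mS_l\bigr).
\]
By \eqref{eq:alpha}, $S_l$ determines $\delta_l$. Since $h_0=1$, this identity determines the $S_l$ recursively.

It remains to check that $S_l=4\zeta(2l+1)(P_l-Q_l)$ is a solution. For $S=P_l-Q_l$, formula \eqref{eq:alpha} gives $\alpha=1$. Both $Q_l$ and $P_l\su+\su^l\sv$ are palindromic in $\su,\sv$, so $\delta\su=[\su,Q_l]$. Hence $\delta(\su^m)+\su^mS=\su^mP_l-Q_l\su^m$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By Proposition~\ref{prop:upper}, only linear independence in weights $k\ge3$ has to be shown. Let $\sigma_l$ be $4^l/(2l)$ times the element of Lemma~\ref{lem:sigma}. Then $\alpha=4^l/(2l)$ and $\gamma=4^l-1$. Put $E=S-\bar S=\alpha(P_l-\bar P_l)$ and $\varepsilon=\delta-\ad_{\bar S}$. The map of Lemma~\ref{lem:insert} becomes
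\begin{gather*}
M_l(H,K)=(\varepsilon H+HE,\ \ \varepsilon K-K\bar S+\gamma H\su^l),\\
\varepsilon\su=E\su+\alpha[\su^l,\sv],\qquad\varepsilon\sv=E\sv .
\end{gather*}
For $l=1$ we have $S=-\sv$, $E=0$ and $\varepsilon=-2\ad_{\sv}$. For $l\ge2$ we have $\alpha\in4\ZZ_{(2)}$ and $\bar S\equiv\ad_{\su}^{l-1}\sv\pmod2$, because
\[
\frac1{2l}\binom{2l}{2i+1}=\frac1{2i+1}\binom{2l-1}{2i}\equiv\binom{l-1}i\pmod 2 .
\]

For a word $w$ in $\su,\sv$ that contains $\su$, let $\iota(w)$ be the number of its initial letters $\sv$. Let $\Lambda$ be the $\ZZ_{(2)}$-span of the elements $2^{\iota(w)}w$. Each term of $\varepsilon$ raises $\iota$ by at most one. So $\varepsilon\Lambda\subset\Lambda$ for $l=1$, and $\varepsilon\Lambda\subset2\Lambda$ for $l\ge2$. Thus every $M_l$ preserves $2\Lambda\times\Lambda$, and this set contains $M_l(1,0)=(E,\gamma\su^l)$.

Embed $\Lambda/2\Lambda$ in $\FF_2\langle\su,\sv\rangle$ by $2^{\iota(w)}w\mapsto w$. On the second component, $M_1$ and $M_{i+1}$ induce
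\begin{equation}\label{eq:ops}
K\mapsto[\sv,K]\qquad\text{and}\qquad K\mapsto K\ad_{\su}^i\sv\quad(i\ge1).
\end{equation}
The second components of all $M_{l_1}\cdots M_{l_r}(1,0)$ with $r\ge1$ therefore span, in $\Lambda/2\Lambda$, the smallest space $W$ that contains $\su,\su^2,\dots$ and is stable under \eqref{eq:ops}.

The algebra $\{m:Wm\subset W\}$ is stable under $\ad_{\sv}$, so it contains $\ad_{\sv}^j\ad_{\su}^i\sv$ for all $i\ge1$, $j\ge0$. These elements generate the derived algebra $\mathfrak d$ of $\Lie(\su,\sv)$. Hence $W\supset\su\,\FF_2[\su]\,\mathcal U(\mathfrak d)$, where $\mathcal U$ denotes the enveloping algebra. By PBW,
\[
\FF_2\langle\su,\sv\rangle=\FF_2[\su]\;\mathcal U(\mathfrak d)\;\FF_2[\sv].
\]
So, modulo words ending in $\sv$, the space $W$ contains every word beginning with $\su$. In that quotient $\ad_{\sv}$ is left multiplication by $\sv$. Therefore $W$ projects onto the span of all words ending in $\su$. An odd minor is nonzero, so the corresponding spanning statement holds over $\QQ$ in each weight and level.

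Finally, suppose that a nonzero combination $\lambda$ of the functionals $[\sw(\bl)y]$, $\bl\in\IZ_k$, kills $\Phi^{-1}y\Phi$ for all $\Phi\in\GRT(\RR)$. By (D1), it kills every $D_{\sigma_{l_1}}\cdots D_{\sigma_{l_r}}y$. Let $r$ be the highest level occurring in $\lambda$. These polynomials have no terms of level below $r$, and their level $r$ parts are described by $M_{l_1}\cdots M_{l_r}(1,0)$. By the spanning statement, the level $r$ part of $\lambda$ is zero, a contradiction.
\end{proof}

\section{An associator over \texorpdfstring{$\hA$}{A-hat}}

\subsection{The Frobenius equation}
Let $r\in\{2,3\}$. Put $\Delta=\prod_{i<j\le r}(s_i-s_j)$ and $\theta_i=s_i\partial/\partial s_i$, and let $\varphi$ be pullback by $s_i\mapsto s_i^p$. Call a rational function of $s_1,\dots,s_r$ \emph{bounded} if it is homogeneous of degree $0$ and has no pole along any $s_i=0$ or $s_i=\infty$. Let $R_{m,p}$ be the module of bounded functions in $\varphi(\Delta)^{-m}\ZZ_{(p)}[s_1,\dots,s_r]$. It has a basis of elements $s^\nu/\varphi(\Delta)^m$. Set
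\[
R_m\coloneqq\prod_pR_{m,p}\Big/\bigoplus_pR_{m,p},\qquad R\coloneqq\text{the $\bp$-adic completion of }\bigcup_{m\ge0}R_m .
\]
Then $R$ is a $\QQ$-algebra without $\bp$-torsion, and the $\theta_i$ act on it. It contains the completion $\hA$ of $R_0$, whose elements we call constants.

Differential forms over $R$ are written in the basis $d\log s_i$. A form is \emph{logarithmic} if it is a polynomial in the $d\log s_i$ and $d\log(s_i-s_j)$ with constant coefficients. Such forms are defined over $R$, because $\Delta$ divides $\varphi(\Delta)$.

Decompose $R=R^{(0)}\oplus\dots\oplus R^{(r)}$ as follows. The element $s^\nu/\varphi(\Delta)^m$ is assigned to $R^{(0)}$ if $p$ divides every exponent, and to $R^{(i)}$ if $\nu_i$ is the first exponent prime to $p$. We have
\begin{equation}\label{eq:theta}
(\theta_i-\nu_i)\frac{s^\nu}{\varphi(\Delta)^m}=-pm\,\frac{s^\nu\varphi(\theta_i\Delta)}{\varphi(\Delta)^{m+1}}\in pR_{m+1,p}.
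\end{equation}
So each summand is stable under all $\theta_j$. Moreover, $\theta_i$ is bijective on $R^{(i)}$ for $i\ge1$, since it is bijective modulo $\bp$.

\begin{lemma}\label{lem:forms}
Let $\eta$ be a $1$-form over $R$ that is divisible by $\bp$. If $d\eta=\varphi\lambda$ with $\lambda$ logarithmic, then $\eta=dg+\varphi\mu$ with $g\in R$ and $\mu$ logarithmic. Here $\mu$ is unique, and $g$ is unique up to a constant.
\end{lemma}
\begin{proof}
For $i\ge1$, the component $\sum_j\eta_j\,d\log s_j$ of $\eta$ over $R^{(i)}$ is closed. Its unique primitive in $R^{(i)}$ is $\theta_i^{-1}\eta_i$.

Let $N$ be the ring of bounded functions in $\QQ[s_1,\dots,s_r,\Delta^{-1}]$. The map $\varphi$ identifies the completion of $R_0\otimes_{\QQ}N$ with $R^{(0)}$, and $\varphi(d\log s_i)=\bp\,d\log s_i$. So the remaining component of $\eta$ is a pullback under $\varphi$. Write $\Omega^q$ for the $q$-forms over $N$, and $L^q$ for the logarithmic $q$-forms with rational coefficients. It suffices to show that
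\[
0\longrightarrow N/\QQ\oplus L^1\xrightarrow{\ (g,\mu)\mapsto dg+\mu\ }\Omega^1\xrightarrow{\ d\ }\Omega^2/L^2
\]
is exact. Indeed, an exact sequence of $\QQ$-vector spaces splits, and so stays exact after tensoring with $R_0$ and completing.

By Arnold's theorem \cite{Arnold}, in its algebraic form via \cite{Grothendieck}, $L^q$ maps isomorphically onto the $q$th de Rham cohomology of $\QQ[s_i^{\pm1},\Delta^{-1}]$. This gives injectivity. It also shows that any $\eta\in\Omega^1$ with $d\eta\in L^2$ is closed, and equals $dg+\mu$ with $g\in\QQ[s_i^{\pm1},\Delta^{-1}]$ and $\mu\in L^1$. All $\theta_ig$ are then bounded. Euler's identity shows that $g$ has degree $0$, and a pole of $g$ along $s_i=0$ or $s_i=\infty$ would be a pole of $\theta_ig$. Hence $g\in N$.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $\omega$ be a logarithmic $1$-form with values in the degree one part of $\Lie(x,y)$ or $\ft$, with $\omega\wedge\omega=0$. There are a group-like series $G$ over $R$ and a Lie-valued logarithmic form $\omega'$ such that
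\[
dG=\bp\,\omega G-G\,\varphi\omega' .
\]
If $G_1,G_2$ are two solutions, possibly with different $\omega'$, then $G_1^{-1}G_2$ is constant.
\end{lemma}
\begin{proof}
For any group-like $G$, the Lie-valued form $\eta=G^{-1}(\bp\,\omega G-dG)$ satisfies $d\eta=\eta\wedge\eta$. Start with $G=1$. Suppose that $\eta$ is divisible by $\bp$ and is the pullback of a logarithmic form in degrees below $k$. Then Lemma~\ref{lem:forms} applies to its degree $k$ part and writes it as $dg+\varphi\mu$. Replacing $G$ by $Ge^g$ turns this part into $\varphi\mu$. Lower degrees are unchanged, and divisibility is kept because $\bp$ divides $dg$. The limit over $k$ is a solution.

The series $J=G_1^{-1}G_2$ satisfies $dJ=(\varphi\omega_1')J-J\varphi\omega_2'$. It is constant by induction on the degree and the uniqueness in Lemma~\ref{lem:forms}.
\end{proof}

Now take $r=2$, and put $s=s_1/s_2$, $\theta=s\,d/ds$, $U=s/(s-1)$ and $V=\varphi U$. Applied to $\omega=(x+yU)\,d\log s$, Lemma~\ref{lem:gauge} gives a group-like series $G(s)$ and a constant Lie series $X$ with
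\begin{equation}\label{eq:frob}
\theta G=\bp\,(x+yU)\,G-\bp\,G\,(x+XV),\qquad G(0)=1 .
\end{equation}
(The second $x$ is forced by setting $s=0$.) Define $\Phi_{\cA}$ over $\hA$ by $\Phi_{\cA}(x,-x-y)=G(\infty)$. Setting $s=\infty$ gives
\begin{equation}\label{eq:infty}
x+X=G(\infty)^{-1}(x+y)\,G(\infty).
\end{equation}
In degree one, therefore, $X=y$ and $\theta G=\bp\,y(U-V)$. The function $U-V$ lies in $R^{(1)}$, and all elements of $R^{(1)}$ vanish at $0$ and $\infty$. So $\Phi_{\cA}$ has no linear terms.

\subsection{The pentagon}
\begin{proposition}\label{prop:pent}
We have $\Phi_{\cA}\in\GRT(\hA)$ and $X=\Phi_{\cA}^{-1}y\Phi_{\cA}$.
\end{proposition}
\begin{proof}
Let $\widetilde G$ be given by Lemma~\ref{lem:gauge} for $r=3$ and the Knizhnik--Zamolodchikov form
\[
\omega=\sum_{i\le3}x_{i4}\,d\log s_i+\sum_{i<j\le3}x_{ij}\,d\log(s_i-s_j).
\]
Let $\{i,j,k\}=\{1,2,3\}$. Setting $s_i=0$ or $s_k=\infty$ maps the ring $R$ for $r=3$ to the ring $R$ for $r=2$. Doing both, in either order, gives the same constant. Let $G_{ijk}$ be this value of $\widetilde G$.

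On $s_k=\infty$, with $s=s_i/s_j$ and $\theta=\theta_i$, the series $\widetilde G$ solves the equation for $(x_{i4}+x_{ij}U)\,d\log s$. By uniqueness, it equals $G(s)G_{ijk}$ with $(x,y)=(x_{i4},x_{ij})$. Likewise on $s_i=0$, with $s=s_j/s_k$ and $\theta=-\theta_k$, it equals $G(s)G_{ijk}$ with $(x,y)=(x_{k5},x_{jk})$. In the two cases $-x-y$ is $x_{j4}-x_{k5}$ and $x_{j5}-x_{i4}$, and the subtracted term commutes with $x$ and $y$. Writing $\br{ijk}=\Phi_{\cA}(x_{ij},x_{jk})$ and setting $s=\infty$, we get
\[
G_{jik}=\br{i4j}\,G_{ijk},\qquad G_{ikj}=\br{k5j}\,G_{ijk}.
\]
The closed paths $123,213,123$ and $123,213,231,321,312,132,123$ give
\begin{equation}\label{eq:6}
\br{241}\br{142}=1,\qquad\br{253}\br{341}\br{152}\br{243}\br{351}\br{142}=1 .
\end{equation}
The quotient of $\ft$ by all $x_{i5}$ is free on $x_{14},x_{24}$, and in it \eqref{eq:6} becomes \eqref{eq:23}. In turn, \eqref{eq:23} gives $\br{kji}=\br{ijk}^{-1}$ and $\br{jik}=\br{jki}\br{ijk}$ for any three distinct labels.

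Put $\Pi(abcde)=\br{abc}\br{cde}\br{eab}\br{bcd}\br{dea}$. Substituting $\br{2i3}=\br{23i}\br{i23}$ for $i=4,5$ in \eqref{eq:6} and conjugating by $\br{235}$, we obtain
\begin{equation}\label{eq:PP}
\Pi(52341)\,\Pi(51423)=1 .
\end{equation}
Rotating the labels replaces $\Pi$ by a conjugate, and $\Pi(aedcb)=\Pi(abcde)^{-1}$.

Suppose that $\Pi(14235)\ne1$, and let $\pi$ be the lowest nonzero homogeneous term of $\Pi(14235)-1$. It is fixed by a $5$-cycle, and by \eqref{eq:PP} the transposition $(45)$ sends it to $-\pi$. These two permutations generate $\mathfrak S_5$, which therefore acts on $\pi$ by the sign character. But the reflection $abcde\mapsto aedcb$ is even and sends $\pi$ to $-\pi$. This contradiction proves \eqref{eq:5}.

The formula for $X$ now follows from \eqref{eq:infty} and (D2).
\end{proof}

\subsection{Multiple harmonic sums}
\begin{lemma}\label{lem:div}
If a word $w$ contains $e$ letters $x$, then $[w]G$ and $[w]X$ are divisible by $\bp^e$.
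\end{lemma}
\begin{proof}
For $e\ge-1$, let $I_e$ consist of the sums $\sum_{m\ge1}\bp^{e+m}f_m$ with $f_m\in R_m$ and $f_m(0)=0$. We have $U,V\in I_{-1}$, and $I_eI_{e'}\subset I_{e+e'}$ for $e'\ge0$. We claim that for $e\ge0$ and $f\in I_{e-1}$,
\begin{equation}\label{eq:claim}
\bp f=\theta g+\bp\,cV\qquad\text{for some }g\in I_e,\ c\in\bp^e\hA .
\end{equation}
It is enough to treat $f=\bp^{e-1+m}f_m$ with $f_m$ in $R^{(1)}$ or in $R^{(0)}$. In the first case, \eqref{eq:theta} gives $\theta^{-1}f_m\in\sum_{j\ge0}\bp^jR_{m+j}$, and we take $c=0$. In the second case, $f_m$ is a polynomial in $V$ of degree at most $m$ without constant term. Since $\theta V^j=\bp j(V^j-V^{j+1})$, we can write $\bp f_m=\theta g_m+\bp\,c_mV$ with $g_m\in R_{m-1}$ and $g_m(0)=0$. This proves the claim.

We show by induction on the length of a nonempty word $w$ that $[w]G\in I_e$ and $[w]X\in\bp^e\hA$. By \eqref{eq:frob},
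\[
\theta[w]G+\bp\,([w]X)V=\bp f,\qquad f=[w]\bigl([x,G-1]+UyG-V(G-1)X\bigr).
\]
The induction hypothesis gives $f\in I_{e-1}$. Now apply \eqref{eq:claim} and the uniqueness in Lemma~\ref{lem:forms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\ev_{\cA}\colon\cO\to\hA$ be evaluation at $\Phi_{\cA}$. For $\bl\in\IZ_k$, the word $\sw(\bl)$ has at least $\lfloor k/2\rfloor$ letters $x$. Theorem~\ref{thm:basis}, Proposition~\ref{prop:pent} and Lemma~\ref{lem:div} therefore give $\ev_{\cA}(\cO_k)\subset\bp^{\lfloor k/2\rfloor}\hA$. So $\ev_{\cA}$ extends continuously to $\widehat\cO$.

Fix $\bk$ and $n$, and put $w=y\overleftarrow{\sw(\bk)}$. In the finitely many degrees needed below, choose representatives of $G$ and $X$ that satisfy \eqref{eq:frob} modulo $p^{n+1}$ for all large $p$. Expand $G=\sum_iG_is^i$, and note that $U=-\sum_{i\ge1}s^i$ and $V=-\sum_{i\ge1}s^{pi}$. We compute modulo $p^n$ and modulo words ending in $x$.

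For $0<m<p$, the coefficient of $s^m$ in \eqref{eq:frob} gives $(m-px)G_m\equiv-py\sum_{i<m}G_i$. Hence
\[
\sum_{i<p}G_i\equiv\prod_{m=p-1}^{1}\bigl(1-p(m-px)^{-1}y\bigr)=\sum_{\bl}(-1)^{\dep(\bl)}p^{|\bl|}\zeta_{<p}(\bl)\,\overleftarrow{\sw(\bl)},
\]
where $\bl$ runs over all indices. The coefficient of $s^p$, divided by $p$, gives
\[
X\equiv y\sum_{i<p}G_i+(1-x)G_p .
\]
Add the coefficients of $w,xw,\dots,x^nw$ on both sides. The last term telescopes to $[x^nw]G_p$, which vanishes modulo $p^n$ by Lemma~\ref{lem:div}. So do the omitted coefficients $[x^jw]X$ with $j>n$. Thus $\ev_{\cA}(\xi(\bk))\equiv\bp^{|\bk|}\zeta_{\hA}(\bk)\pmod{\bp^n}$ for every $n$.
\end{proof}

\section{Proof of the main result}
The rest is linear algebra of the kind used in \cite[Section~3]{SekiRefined}. To treat both sides together, let $(\mathcal F,\tau)$ stand for $(\cA,\bp)$ or $(\cS,t)$. Unless stated otherwise, $k$ is any integer.

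\subsection{Construction of the relations}
The lowest term of $\xi(\bl)$ is $\xi_0(\bl)$. So, by Theorem~\ref{thm:basis}, every element of $\prod_{m\ge k}\cO_m$ is a unique infinite rational combination of the $\xi(\bl)$ with $\bl\in\IZ$ and $|\bl|\ge k$. In particular, we may write
\[
\xi(\bk)=\sum_{\bl\in\IZ}c_{\bk}^{\bl}\,\xi(\bl),\qquad\xi(\bk)\xi(\bk')=\sum_{\bl\in\IZ}c_{\bk,\bk'}^{\bl}\,\xi(\bl).
\]
Each coefficient can be computed by Gaussian elimination, because \eqref{eq:23} and \eqref{eq:5} present each $\cO_m$ by finitely many explicit generators and linear relations.

Apply $\ev_{\cA}$, or the homomorphism $\sum f_m\mapsto\sum\ev_{\RR}(f_m)t^m$, and cancel a power of the non-zero-divisor $\tau$. Theorem~\ref{thm:finite} and \eqref{eq:real} give
\begin{align}
\zeta_{\widehat{\mathcal F}}(\bk)&=\sum_{\bl\in\IZ}c_{\bk}^{\bl}\,\tau^{|\bl|-|\bk|}\zeta_{\widehat{\mathcal F}}(\bl),\label{eq:rel}\\
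\zeta_{\widehat{\mathcal F}}(\bk)\zeta_{\widehat{\mathcal F}}(\bk')&=\sum_{\bl\in\IZ}c_{\bk,\bk'}^{\bl}\,\tau^{|\bl|-|\bk|-|\bk'|}\zeta_{\widehat{\mathcal F}}(\bl).\label{eq:prod}
\end{align}
Only nonnegative powers of $\tau$ occur. For $\mathcal F=\cS$, both identities hold already with coefficients in the spaces $\oZ_m$.

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(i)} and \textup{(ii)}]
For (i), substitute \eqref{eq:rel} into the definitions of $\cZ_{\cA_n,k}$ and $\cZ_{\hA}$. Each power of $\bp$ receives finitely many terms.

For (ii), the values $\zeta_{\cS}(\bl)$ with $\bl\in\IZ_m$ span $\oZ_m$, because $\ev_{\RR}$ is surjective. So the lowest term $t^jf$ of a given element can be removed by subtracting a finite combination of the $t^j\zeta_{\hS}(\bl)$. Repeat this for $j=0,1,2,\dots$.
\end{proof}

For $\bk\notin\IZ$ with $|\bk|\ge k$, put
\[
\rho_{\bk}\coloneqq t^{|\bk|-k}\sw(\bk)-\sum_{\bl\in\IZ}c_{\bk}^{\bl}\,t^{|\bl|-k}\sw(\bl),
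\]
and let $\cR_k^{(n)}$ be the span of the reductions of the $\rho_{\bk}$ modulo $t^n$.

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(iii)}]
By \eqref{eq:rel}, $\cR_k^{(n)}$ lies in both kernels. By definition it is the reduction of $\cR_k^{(n+1)}$. The nonzero generators are those with $|\bk|<k+n$. Each contains exactly one non-Zhao word, and these words are distinct, so the generators form a basis. For $k\ge1$ their number is $\sum_{j<n}(2^{k+j-1}-d_{k+j-3})$, as claimed.

By Theorem~\ref{thm:basis}, $\cR_k^{(1)}$ is the space of all linear relations among the $\xi_0(\bk)$ of weight $k$. The space $\cR_k$ of \cite{SekiZhao} has dimension $2^{k-1}-d_{k-3}$, and consists of relations among symmetric values that follow from the confluence relations and $\zeta(2)=0$. By Furusho \cite{Furusho22}, a group-like solution of the pentagon without linear terms satisfies the confluence relations. The points of $\GRT(\QQ)$ have no quadratic terms and are Zariski dense. Hence $\cR_k\subset\cR_k^{(1)}$, and the dimensions agree.
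\end{proof}

\subsection{Linear independence and the isomorphisms}
\begin{lemma}\label{lem:indep}
Suppose that a finite sum $\sum_{j<n}\tau^j\sum_{\bl\in\IZ}a_{j,\bl}\zeta_{\mathcal F_n}(\bl)$ vanishes, and let $j$ be least such that some $a_{j,\bl}\ne0$. Then $\sum_{\bl}a_{j,\bl}\zeta_{\mathcal F}(\bl)=0$.
\end{lemma}
\begin{proof}
For $\cS$, take the coefficient of $t^j$. For $\cA$, divide the congruence modulo $p^n$ by $p^j$ and reduce modulo $p$, for all large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(iv)}]
By (i), (Dim $\cA$) and (DirSum $\cA$), the $\zeta_{\cA}(\bl)$ with $\bl\in\IZ$ are linearly independent. By (ii), for $k\ge0$ we have
\[
\dim\cZ_k=\sum_{0\le2i\le k}\dim\oZ_{k-2i}\le\sum_{0\le2i\le k}d_{k-2i-3}=d_k .
\]
So (Dim $\RR$) forces $\dim\oZ_k=d_{k-3}$. Since (DirSum $\RR$) gives $\oZ=\bigoplus_k\oZ_k$, the $\zeta_{\cS}(\bl)$ are linearly independent as well.

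By Lemma~\ref{lem:indep}, the elements $\tau^j\zeta_{\mathcal F_n}(\bl)$ with $0\le j<n$ and $\bl\in\IZ$ are linearly independent. They span $\cZ_{\cA_n}$ by \eqref{eq:rel} and \eqref{eq:prod}, and they span $\oZ[t]/(t^n)$ by (ii). Those with $|\bl|-j=k$ span $\cZ_{\mathcal F_n,k}$, which gives the two direct sum decompositions. By \eqref{eq:prod}, the two bases have the same homogeneous multiplication table. Matching them is therefore an isomorphism of graded algebras. It commutes with reduction, sends $\bp$ to $t$, and by \eqref{eq:rel} sends $\zeta_{\cA_n}(\bk)$ to $\zeta_{\cS_n}(\bk)$.

In these bases, an element of $\varprojlim\cZ_{\cA_n}$ is exactly a series of the form in (i). So $\cZ_{\hA}=\varprojlim\cZ_{\cA_n}$ inside $\hA$, and its subspace topology is the inverse limit topology. Passing to the limit gives the topological isomorphism $\cZ_{\hA}\simeq\oZ[[t]]$.
\end{proof}

\subsection{Rosen's lifting conjecture}
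\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(v)}]
A homogeneous relation of weight $k$ is an element $\rho=\sum_{\bk}a_{\bk}t^{|\bk|-k}\sw(\bk)$ of $\ker Z_{\cA_n,k}$. By \eqref{eq:rel}, the finite sum
\[
\widehat\rho\coloneqq\sum_{\bk\notin\IZ}a_{\bk}\rho_{\bk}
\]
is a $\bp$-adic relation of weight $k$, and it can be computed to any order. The reduction of $\rho-\widehat\rho$ modulo $t^n$ is a homogeneous relation involving only Zhao indices. If it were nonzero, Lemma~\ref{lem:indep} would give a nontrivial relation among the $\zeta_{\cA}(\bl)$ with $\bl\in\IZ_m$, for a single weight $m$. For $m\ge3$ this contradicts (i) and (Dim $\cA$). For $m<3$ the only Zhao value is $1$. Hence $\widehat\rho$ lifts $\rho$.
\end{proof}

\end{document}
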